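\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\alt}{Alt}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\cay}{Cay}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\grp}[1]{\langle #1\rangle}

\begin{document}
\title{Isomorphisms of Cayley digraphs of square-free order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A twisted multiplier is a bijection between two groups of the same square-free order given by an explicit triangular formula in Sylow coordinates. We prove that two Cayley digraphs over such groups are isomorphic if and only if some twisted multiplier is an isomorphism between them. The groups are arbitrary and need not be isomorphic. It follows that a group of square-free order is a CI-group exactly when it has a cyclic normal subgroup of index at most~$3$.
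\end{abstract}

\maketitle

\section{Introduction}

The {\it Cayley digraph} $\cay(R,S)$ of a finite group $R$ and a set $S\subseteq R$ has vertex set~$R$, and its arcs are the pairs $(r_1,r_2)$ with $r_2r_1^{-1}\in S$. It is a {\it Cayley graph} if $S=S^{-1}$. The Cayley isomorphism problem asks for a short explicit list of bijections that contains an isomorphism between two Cayley digraphs whenever one exists. If $\aut(R)$ is such a list for all Cayley digraphs (respectively, graphs) over~$R$, then $R$ is called a {\it DCI-group} (respectively, a {\it CI-group}).\medskip

The problem originates in a question of \'Ad\'am~\cite{A} on cyclic groups, and the study of general CI-groups was begun by Babai and Frankl~\cite{B,BF}; see~\cite{P26} for a recent account. Muzychuk proved that the cyclic groups of square-free order are DCI-groups~\cite{M95}, and later solved the problem for all cyclic groups~\cite{M04}.\medskip

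For the remaining groups of square-free order, only partial results are known. Dobson solved the problem when the order is a product of two primes~\cite{D98}, and treated further orders under arithmetic restrictions~\cite{D02}. Li, Lu, and P\'alfy~\cite{LLP} gave a list of candidates for CI-groups and proved the CI-property for the Frobenius groups of order~$3p$. Recently, Kov\'acs and Somlai~\cite{KS} showed that the dihedral groups of square-free order are DCI-groups; related groups with a cyclic subgroup of index~$2$ are studied in~\cite{DMMS,Cl}. Here we solve the problem for all groups of square-free order, including the case of digraphs over two different groups.\medskip

Let $R$ be a group of order $n=p_1\cdots p_k$, where $p_1<\dots<p_k$ are primes. A {\it frame} of $R$ is a sequence $s_1,\ldots,s_k$ in which $s_i$ has order $p_i$ and $s_j$ normalizes $\grp{s_i}$ for $j<i$. Frames exist, and each element of $R$ is uniquely written as $s_k^{a_k}\cdots s_1^{a_1}$ with $0\le a_i<p_i$. Let $R'$ be another group of order~$n$. Take frames $(s_i)$ of $R$ and $(t_i)$ of $R'$, and for all $j<i$ take elements $\lambda_{ij},\mu_{ij}\in\mZ_{p_i}^\times$ whose orders are powers of~$p_j$. We require that $\lambda_{ij}=1$ if $\grp{s_j}\trianglelefteq R$, and $\mu_{ij}=1$ if $\grp{t_j}\trianglelefteq R'$. The bijection $f:R\to R'$ defined by
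\begin{equation}\label{twist}
f(s_k^{a_k}\cdots s_1^{a_1})=t_k^{b_k}\cdots t_1^{b_1},\qquad
b_i\equiv a_i\prod_{j<i}\lambda_{ij}^{a_j}\mu_{ij}^{b_j}\pmod{p_i},
\end{equation}
where $0\le a_i,b_i<p_i$, is called a {\it twisted multiplier}.

\begin{theorem}\label{main}
Let $R$ and $R'$ be groups of the same square-free order. Then $\cay(R,S)$ and $\cay(R',S')$ are isomorphic if and only if some twisted multiplier $R\to R'$ is an isomorphism between them.
\end{theorem}

Each group has at most $n^2$ frames, and each of the arrays $(\lambda_{ij})$ and $(\mu_{ij})$ can be chosen in at most $n$ ways. Thus we obtain a list of at most $n^6$ bijections that does not depend on the digraphs. The theorem and its proof remain valid for arc-colored Cayley digraphs. For cyclic groups, every twisted multiplier is a group isomorphism, and we recover~\cite{M95}. Theorem~\ref{main} also leads to a classification of the CI-groups of square-free order.

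\begin{theorem}\label{ci}
A group of square-free order is a CI-group if and only if it has a cyclic normal subgroup of index at most~$3$.
\end{theorem}

The main point here is the sufficiency for index~$3$, where the groups are in general not DCI-groups. The necessity is essentially contained in~\cite{LLP,D18}; we include a short uniform proof.\medskip

Part of our method resembles the idea used by Ponomarenko and Ryabov for Schur rings over $E_9\times C_p$ \cite[Sections~4 and~5]{PR}. They represent each basic set as an orbit of a subdirect product, which ties the multiplier on $C_p$ to the action on the other factor, and then find one group that serves all basic sets. Similar subdirect products occur here for prime divisors of $n$, with the orbits on pairs of a permutation group in place of basic sets. Section~\ref{sred} reduces the problem to a permutation group with a Sylow tower. In Section~\ref{smult}, we construct one twisted multiplier that agrees with all the subdirect products occurring in this group. In Section~\ref{sorb}, we show that it preserves each orbit on pairs. Both theorems are deduced in Section~\ref{sproof}, and background material is collected in Section~\ref{sprel}.\medskip

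The passage to two regular subgroups is due to Babai~\cite{B}. Section~\ref{sred} follows the strategy of P\'alfy~\cite{P87} and Muzychuk~\cite{M99} for cyclic groups, developed further in~\cite{DMMS}; like those works, it depends on the classification of finite simple groups. The comparison of the actions of a $p$-group on different blocks is a standard device, see, e.g.,~\cite{D95}.\medskip

{\bf Notation.}

Groups act on the right, and the stabilizer of a point $\alpha$ in $G$ is denoted by $G_\alpha$.

The permutation group induced by $G$ on a set $\Lambda$ is denoted by $G^\Lambda$.

The commutator subgroup of $G$ is denoted by $[G,G]$.

The primes $p_1<\dots<p_k$ and their product $n$ are fixed, and $\pi_i=\{p_{i+1},\ldots,p_k\}$.

\section{Preliminaries}\label{sprel}

\subsection{Solvable groups}
We use the following theorems of P.~Hall on a finite solvable group~$G$, see \cite[Chapter~I, Sections~3 and~4]{DH}. Every $\pi$-subgroup lies in a Hall $\pi$-subgroup, and the Hall $\pi$-subgroups are conjugate. The group $G$ has a {\it Sylow basis}, i.e., a family of pairwise permutable Sylow subgroups, one for each prime. Any two Sylow bases are conjugate. Each Sylow basis of a subgroup $U$ is obtained by intersecting $U$ with some Sylow basis of~$G$; the latter is then said to {\it reduce} into~$U$.

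\subsection{Groups of square-free order}
Let $|R|=n$. By H\"older's theorem, the groups $[R,R]$ and $R/[R,R]$ are cyclic. In particular, $R$ is supersolvable and has a normal Hall $\pi_i$-subgroup $R_i$ for $i=0,\ldots,k$. The frames of $R$ are the sequences of generators of its Sylow bases. Fix a frame $(s_i)$, and denote by $a_i(r)$ the exponent of $s_i$ in the expression for $r\in R$. Conjugation on $R_{i-1}/R_i$ defines a homomorphism
$$
\eps_i:R\to\mZ_{p_i}^\times,\qquad r^{-1}s_ir\in s_i^{\eps_i(r)}R_i.
$$

\begin{lemma}\label{frame}
The group $\grp{s_j}$ is normal in $R$ if and only if $\eps_i(s_j)=1$ for all~$i$. If it is not normal, then $a_j:R\to\mZ_{p_j}$ is a homomorphism.
\end{lemma}
\begin{proof}
For $i\le j$, we have $\eps_i(s_j)=1$ and $s_i$ normalizes $\grp{s_j}$. For $i>j$, the element $s_i$ normalizes $\grp{s_j}$ if and only if it commutes with $s_j$, i.e., $\eps_i(s_j)=1$. This proves the first statement. If $\grp{s_j}$ is not normal, then it does not lie in the cyclic group $[R,R]$. Hence some homomorphism $R\to\mZ_{p_j}$ takes $s_j$ to~$1$, and it takes all other $s_i$ to~$0$.
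\end{proof}

\subsection{Primitive groups}
By the O'Nan--Scott theorem, a nonsolvable primitive group of square-free degree is almost simple. The almost simple primitive groups with a regular subgroup are listed in \cite[Theorem~1.1 and Tables~16.1--16.3]{LPS}; see also~\cite{LPX}. Retaining the square-free degrees, we get the following statement.

\begin{lemma}\label{list}
Let $X$ be an almost simple primitive group of square-free degree~$d$ with socle~$T$. If $X$ has a regular subgroup, then one of the following holds:
\begin{enumerate}
\item $T=\alt(d)$,
\item $T=\PSL_m(\ell)$ and $d=(\ell^m-1)/(\ell-1)$,
\item $T=\alt(q)$ or $\PSL_2(q)$, and $d=q(q-1)/2$, where $q$ is a prime,
\item $(T,d)$ is one of $(\PSL_2(11),11)$, $(\PSL_2(29),203)$, $(\PSL_5(2),155)$, $(M_{11},11)$, $(M_{11},55)$, $(M_{22},22)$, $(M_{23},23)$, $(M_{23},253)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{class}
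In the situation of Lemma~\ref{list}, regard $X$ as a subgroup of $\aut(T)$. Then $T$ has an $\aut(T)$-invariant conjugacy class $\cC$ of nontrivial proper subgroups with the following property: if $E\le\aut(T)$ has square-free order and $E\cap X$ is transitive, then $E$ normalizes a member of~$\cC$.
\end{lemma}
\begin{proof}
Note that $d$ divides both $|E|$ and $|T|$. Let $T=\alt(d)$ with $d\ne6$, so that $E\le\sym(d)$. For the largest prime divisor $p$ of $|E|$, the Sylow $p$-subgroup of $E$ is normal and hence semiregular. Thus $p$ is the largest prime divisor of~$d$, and is odd. Let $\cC$ consist of the semiregular subgroups of order~$p$. They are conjugate in $T$: for $d=p$ by Sylow's theorem, and for $d>p$ because each of them is centralized by an odd permutation interchanging two of its orbits.

If $T=\alt(6)$ and $d=6$, then $|E|=6$, since $\aut(T)$ has no element of order~$15$. A subgroup of order $3$ lies in a unique Sylow $3$-subgroup of $T$, so we can take $\cC$ to be the class of Sylow $3$-subgroups.

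In the other cases, we find a prime $q$ dividing $d$ such that $q^2\nmid|\aut(T)|$ and the Sylow $q$-subgroup $Q$ of every $E$ is normal. Then the Sylow $q$-subgroups of $T$ form the required class. In cases (3) and~(4), and for $T=\PSL_3(4)$ with $d=21$, the largest prime divisor of $|\aut(T)|$ has these properties.

It remains to consider case~(2). Write $\ell=\ell_0^e$ with $\ell_0$ prime. The exceptions to Zsigmondy's theorem for $\ell_0^{em}-1$ give $d\in\{9,21,63\}$ or $4\mid d$. So we may assume that $\ell_0^{em}-1$ has a primitive prime divisor~$q$. Then $q>em$ and $q\mid d$. Since $|\aut(T)|$ divides $2e|\PGL_m(\ell)|$ and $d$ is square-free, $q^2\nmid|\aut(T)|$. Suppose that $Q$ is not normal in~$E$. By Lemma~\ref{frame}, $E$ has a nonabelian subgroup $P\rtimes Q$ with $|P|=p>q$ prime. As $p$ and $q$ exceed $em$, this subgroup lies in $T$ and lifts isomorphically to $\SL_m(\ell)$. If $p\ne\ell_0$, then a generator of $P$ has at least $q>m$ distinct eigenvalues, which is impossible. If $p=\ell_0$, then the fixed space of $P$ is a nonzero proper $Q$-invariant subspace. This is also impossible, because $Q$ is irreducible by the choice of~$q$.
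\end{proof}

\section{Reduced pairs of regular groups}\label{sred}

Let $R$ and $R'$ be regular subgroups of $\sym(\Omega)$, where $|\Omega|=n$, and let $G=\grp{R,R'}$. We call the pair $(R,R')$ {\it reduced} if
$$
G=\grp{R,(R')^g}\quad\text{for all}\ \,g\in G.
$$
Any pair becomes reduced after $R'$ is replaced by a $G$-conjugate for which the generated group is smallest. In Sections~\ref{sred}--\ref{sorb}, the pair $(R,R')$ is assumed to be reduced. The symbols $R'_i$ and $\eps'_i$ have the same meaning for $R'$ as $R_i$ and $\eps_i$ have for~$R$.

\begin{lemma}\label{fix}
If $G$ acts transitively on a set in which each of $R$ and $R'$ has a fixed point, then this set is a singleton.
\end{lemma}
\begin{proof}
For some $g\in G$, the groups $R$ and $(R')^g$ fix the same point, and they generate~$G$.
\end{proof}

\begin{lemma}\label{solv}
The group $G$ is solvable.
\end{lemma}
\begin{proof}
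We show by induction on $|\Lambda|$ that $G^\Lambda$ is solvable for each block system $\Lambda$ of~$G$. Let $|\Lambda|>1$ and let $N$ be a minimal normal subgroup of $G^\Lambda$. If $N$ is abelian, then its orbits have prime length~$q$. The kernel of $G^\Lambda$ on the set of these orbits embeds in a direct power of $\AGL_1(q)$, and induction applies.

Suppose that $N=T_1\times\dots\times T_m$ with nonabelian simple factors. Take an orbit $D$ of $N$ and a block $B$ of $G^\Lambda$ that is maximal subject to $B\subsetneq D$. The stabilizer of $D$ induces a primitive group $X$ of square-free degree on the translates of $B$ inside~$D$. The image of $N$ in $X$ is nontrivial. So $X$ is almost simple, one factor $T_j$ maps onto its socle, and the other factors map trivially. The stabilizer of $D$ normalizes $T_j$ and induces on it the group $X\le\aut(T_j)$. By conjugacy, every factor of $N$ arises in this way.

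The stabilizer of $D$ in $R$ induces a transitive subgroup of $X$ of square-free order, and a suitable Hall subgroup of the latter is regular. Hence Lemma~\ref{class} provides a class $\cC_j$ of subgroups of $T_j$, a member of which is normalized by the normalizer of $T_j$ in~$R$. The same class works for~$R'$. As the classes are invariant under automorphisms, we can choose them so that $G$ permutes $\cC_1,\ldots,\cC_m$.

Now $G$ acts transitively on the set of products $U_1\times\dots\times U_m$ with $U_j\in\cC_j$. The group $R$ fixes one of them: choose $U_j$ as above for one factor in each $R$-orbit, and take its $R$-conjugates in the other factors. Similarly, $R'$ fixes one. By Lemma~\ref{fix}, $|\cC_1|=1$, contrary to the simplicity of~$T_1$.
\end{proof}

\begin{lemma}\label{orbits}
For each $i$, the groups $R_i$ and $R'_i$ have the same orbits.
\end{lemma}
\begin{proof}
Let $\Lambda$ be a block system of $G$ with $|\Lambda|>1$, and $p$ the largest prime divisor of $|\Lambda|$. As in the proof of Lemma~\ref{class}, the Sylow $p$-subgroups $P$ of $R^\Lambda$ and $P'$ of $(R')^\Lambda$ are normal and semiregular. It suffices to show that they have the same orbits. Indeed, these orbits then form a block system of $G$, and the lemma follows by descending induction on~$i$.

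We use induction on $|\Lambda|$. By Lemma~\ref{solv}, a minimal nonsingleton block $B\subseteq\Lambda$ has prime size~$q$. If $q=p$, then the translates of $B$ are the orbits of both $P$ and~$P'$. Let $q<p$. The induction hypothesis for the system of translates of $B$ yields a block system on $\Lambda$ whose blocks have size $pq$ and are fixed by $P$ and~$P'$. Since $pq<p^2$, a Sylow $p$-subgroup of the kernel on this system has orbits of length at most~$p$. Hence $P$ and $(P')^g$ have the same orbits for some $g\in G$. The partition into these orbits is invariant under $\grp{R,(R')^g}=G$, so it is also the orbit partition of~$P'$.
\end{proof}

Denote by $\Lambda_i$ the block system formed by the orbits of $R_i$. Thus $|\Lambda_i|=p_1\cdots p_i$, and we identify $\Lambda_k$ with $\Omega$. For $i\ge1$, the orbits of $R_{i-1}$ on $\Lambda_i$ are called {\it fibers}; they have size $p_i$ and correspond to the elements of $\Lambda_{i-1}$. A point of $\Omega$ and its class in $\Lambda_i$ are denoted by the same letter.

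\begin{theorem}\label{tower}
In the above notation,
\begin{enumerate}
\item for $i\ge1$, the group $G^{\Lambda_i}$ has a normal Sylow $p_i$-subgroup $V_i$, which is elementary abelian and has the fibers as its orbits,
\item for $i\ge0$, the group $G$ has a normal Hall $\pi_i$-subgroup $K_i$, whose orbits are the classes of $\Lambda_i$; moreover, $K_0=G$ and $K_{i-1}$ induces $V_i$ on $\Lambda_i$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $(s_i)$ be a frame of $R$. Denote by $V_i$ the group of all elements of $G^{\Lambda_i}$ that act on each fiber as some power of $s_i$. It is elementary abelian and normalized by~$R$. It contains every $p_i$-subgroup of $G^{\Lambda_i}$ that fixes all fibers and contains $s_i$. So $V_i$ is a Sylow subgroup of the kernel of $G^{\Lambda_i}$ on $\Lambda_{i-1}$. By symmetry, $R'$ also normalizes such a Sylow subgroup, and $V_i$ is normal by Lemma~\ref{fix}. The kernel therefore embeds in a direct power of $\AGL_1(p_i)$. By induction, no prime divisor of $|G^{\Lambda_i}|$ exceeds $p_i$, and statement~(1) follows.

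Since $V_i$ is normal, for $\gamma\in\Lambda_i$ and $g\in G$ there is $m_i(\gamma,g)\in\mZ_{p_i}^\times$ such that
\begin{equation}\label{local}
\gamma^{s_i^ag}=\gamma^{g\,s_i^{a\,m_i(\gamma,g)}}\quad\text{for all}\ \,a\in\mZ.
\end{equation}
We have $m_i(\gamma,gh)=m_i(\gamma,g)m_i(\gamma^g,h)$, and $m_i(\gamma,r)=\eps_i(r)$ for $r\in R$. Let $K_i$ consist of all $g\in G$ acting trivially on $\Lambda_i$ for which $m_l(\gamma,g)$ is a $\pi_i$-element whenever $l>i$ and $\gamma\in\Lambda_l$. The two identities show that $K_i$ is a subgroup normalized by~$R$. Considering its kernels on $\Lambda_{i+1},\ldots,\Lambda_k$, we see that it is a $\pi_i$-group.

Let $U$ be a Hall $\pi_i$-subgroup of $G$ containing $R_i$. It acts trivially on $\Lambda_i$. Given $g\in U$ and $\gamma\in\Lambda_l$ with $l>i$, choose $r\in R_i$ so that $gr$ fixes~$\gamma$. The map $m_l(\gamma,\cdot)$ is a homomorphism on $U_\gamma$. Hence $m_l(\gamma,g)=m_l(\gamma,gr)\eps_l(r)^{-1}$ is a $\pi_i$-element. Thus $U=K_i$, and $R$ normalizes a Hall $\pi_i$-subgroup of~$G$. So does $R'$, and $K_i$ is normal by Lemma~\ref{fix}. In particular, $K_0$ contains $R$ and $R'$. The remaining assertions are now clear.
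\end{proof}

\begin{lemma}\label{align}
Let $\alpha\in\Omega$. After replacing $R'$ by a $G$-conjugate, one can find frames $(s_i)$ of $R$ and $(t_i)$ of $R'$, and complements $H_i$ to $K_{i-1}$ in $G$, such that for all $i\ge1$,
\begin{enumerate}
\item $s_j,t_j\in H_i$ for $j<i$,
\item an element of $H_i$ fixing the class of $\alpha$ in $\Lambda_{i-1}$ fixes the point $\alpha$,
\item $s_it_i^{-1}$ is a $p_i$-element, and $\alpha^{s_i^a}=\alpha^{t_i^a}$ for all $a\in\mZ$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a Sylow basis $(G_1,\ldots,G_k)$ of $G$ that reduces into $G_\alpha$. Some conjugate of it reduces into $R$, and since $G=G_\alpha R$, the conjugating element can be taken in~$G_\alpha$. So we may assume that the basis reduces into both groups. After conjugating $R'$, it reduces into $R'$ as well. Let $s_i$ and $t_i$ generate $R\cap G_i$ and $R'\cap G_i$, and put $H_i=G_1\cdots G_{i-1}$. Then (1) holds. The group $H_i$ is transitive on $\Lambda_{i-1}$ and $|\alpha^{H_i}|=|\Lambda_{i-1}|$, which gives~(2). Finally, $|\alpha^{G_i}|=p_i$, so $G_i$ induces a group of order $p_i$ on this orbit. Replacing $t_i$ by a suitable power, we obtain~(3).
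\end{proof}

\section{Reduced pairs: multipliers}\label{smult}

In this section and the next, $\alpha$, $s_i$, $t_i$, and $H_i$ are as in Lemma~\ref{align}, and $A=G_\alpha$. The stabilizer of the class of $\alpha$ in $\Lambda_i$ is $AK_i=AR_i$. Formula~\eqref{local} defines homomorphisms
$$
m_i:A\to\mZ_{p_i}^\times,\qquad m_i(g)=m_i(\alpha,g).
$$
Note that $m_i$ is trivial on the $p_j$-elements of $A$ for $j\ge i$.

A homomorphism $\psi$ from $AK_{j-1}$ to an abelian group is called {\it $j$-admissible} if it is trivial on $K_j$, trivial on $s_j$ when $\grp{s_j}\trianglelefteq R$, and trivial on $t_j$ when $\grp{t_j}\trianglelefteq R'$.

\begin{lemma}\label{xy}
For each $j$, there are $p_j$-elements $x_j,y_j\in A$ such that
\begin{enumerate}
\item $x_j=1$ if $\grp{s_j}\trianglelefteq R$, and $y_j=1$ if $\grp{t_j}\trianglelefteq R'$,
\item $\psi(x_j^ay_j^b)=\psi(s_j^at_j^{-b})$ for every $j$-admissible $\psi$ and all integers $a,b$, provided that $a=b$ or $m_j(A)\ne1$.
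\end{enumerate}
\end{lemma}
\begin{proof}
First let $m_j(A)=1$. If $\grp{s_j}$ is not normal in $R$, take $(x_j,y_j)=(s_jt_j^{-1},1)$. If it is normal but $\grp{t_j}$ is not normal in $R'$, take $(1,s_jt_j^{-1})$. If both are normal, take $(1,1)$. The required properties follow from Lemma~\ref{align}(3).

Now let $m_j(A)\ne1$. Then $D=AK_{j-1}$ induces a nonabelian subgroup of $\AGL_1(p_j)$ on the fiber of $\alpha$ in $\Lambda_j$. So $[D,D]$ is transitive on this fiber, and $D=AJ$ with $J=[D,D]K_j$. Hence there are $p_j$-elements $x_j\in A\cap s_jJ$ and $y_j\in A\cap t_j^{-1}J$. Replace them by $1$ where statement~(1) requires it. Since every $j$-admissible homomorphism is trivial on $J$, statement~(2) holds.
\end{proof}

Let $f:R\to R'$ be the twisted multiplier~\eqref{twist} with parameters
$$
\lambda_{ij}=m_i(x_j)\quad\text{and}\quad\mu_{ij}=m_i(y_j).
$$
For $r\in R$, denote by $b_i(r)$ the exponent of $t_i$ in $f(r)$, and define elements of $A$ by
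$$
h_j(r)=x_j^{a_j(r)}y_j^{b_j(r)},\qquad h(r)=h_1(r)\cdots h_k(r).
$$
Then formula~\eqref{twist} takes the form
\begin{equation}\label{ba}
b_i(r)\equiv a_i(r)\,m_i(h(r))\pmod{p_i}.
\end{equation}
In particular, $b_j(r)=a_j(r)$ if $m_j(A)=1$. Each $h_l(r)$ is a product of $p_l$-elements. Therefore, by Lemma~\ref{xy}, every $j$-admissible homomorphism $\psi$ to a $p_j$-group satisfies
\begin{equation}\label{psi}
\psi(h(r))=\psi(h_j(r))=\psi\bigl(s_j^{a_j(r)}t_j^{-b_j(r)}\bigr).
\end{equation}

Let $AK_{i-1}\le M\le G$, and let $\Gamma$ be the $M$-orbit of $\alpha$ in $\Lambda_i$. Assume that $|V_i^\Gamma|=p_i$. Conjugation on $V_i^\Gamma$ defines a homomorphism $\chi:M\to\mZ_{p_i}^\times$. In this situation, $M^\Gamma$ is a subdirect product of a subgroup of $\AGL_1(p_i)$ and the group induced on the fibers in $\Gamma$, and $\chi$ gives the multiplier in the first factor. As each of $s_i$ and $t_i$ generates $V_i^\Gamma$, we have
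\begin{equation}\label{chi}
\chi=m_i\ \text{on}\ A,\qquad \chi=\eps_i\ \text{on}\ R\cap M,\qquad \chi=\eps'_i\ \text{on}\ R'\cap M.
\end{equation}
The function $h$ was defined without reference to $M$. Nevertheless, it agrees with each of these subdirect products in the following sense.

\begin{theorem}\label{agree}
In the above notation, let $r_1,r_2\in R$ be such that $u=r_2r_1^{-1}$ and $u'=f(r_2)f(r_1)^{-1}$ belong to $M$. Then
$$
\chi(h(r_2))=\chi(u)\,\chi(h(r_1))\,\chi(u')^{-1}.
$$
\end{theorem}
\begin{proof}
Since $G$ is a $\pi_0$-group, it suffices to prove the equality for the $p_j$-component $\psi$ of $\chi$, where $j<i$. Note that $|R\cap M|=|R'\cap M|=|M:A|$.

Suppose that $p_j$ does not divide this number. Then $u$ and $u'$ have orders prime to~$p_j$, so $\psi(u)=\psi(u')=1$. If $x_j\ne1$, then $a_j$ is a homomorphism by Lemmas~\ref{xy}(1) and~\ref{frame}. It vanishes at $u$, and so $a_j(r_1)=a_j(r_2)$. In the same way, $b_j(r_1)=b_j(r_2)$ if $y_j\ne1$. Thus $h_j(r_1)=h_j(r_2)$, and $\psi(h(r_1))=\psi(h(r_2))$ as required.

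Suppose that $p_j$ divides $|M:A|$. The normal subgroup $K_j$ has order prime to $p_j$, so $\psi$ extends to a homomorphism of $MK_j$ that is trivial on~$K_j$. The groups $R\cap M$ and $R'\cap M$ have elements of order $p_j$, and hence meet the cosets $s_jR_j$ and $t_jR'_j$, respectively. It follows that $MK_j$ contains $AR_{j-1}=AK_{j-1}$, and by~\eqref{chi},
$$
\psi(s_j)=\eps_i(s_j)\quad\text{and}\quad\psi(t_j)=\eps'_i(t_j).
$$
By Lemma~\ref{frame}, the restriction of $\psi$ to $AK_{j-1}$ is $j$-admissible. Now~\eqref{psi} shows that, for every $r\in R$, the element $\psi(h(r))$ is the $p_j$-component of $\eps_i(r)\eps'_i(f(r))^{-1}$. Consequently, $\psi(h(r_2))\psi(h(r_1))^{-1}$ is the $p_j$-component of $\eps_i(u)\eps'_i(u')^{-1}$, which is $\psi(u)\psi(u')^{-1}$ by~\eqref{chi}.
\end{proof}

\section{The twisted multiplier preserves the orbits on pairs}\label{sorb}

We keep the notation of Section~\ref{smult}.

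\begin{theorem}\label{pairs}
For all $r_1,r_2\in R$, the pairs $(\alpha^{r_1},\alpha^{r_2})$ and $(\alpha^{f(r_1)},\alpha^{f(r_2)})$ lie in the same orbit of~$G$.
\end{theorem}
\begin{proof}
Put $u=r_2r_1^{-1}$, $u'=f(r_2)f(r_1)^{-1}$, and $L=\grp{A,u}$. Let $N$ be generated by $[L,L]$ and those normal Sylow subgroups of $R$ and of $R'$ that are contained in~$L$. Clearly, $N\trianglelefteq L$. We prove by induction on $i$ that
\begin{equation}\label{ind}
\alpha^{ug}=\alpha^{u'}\ \,\text{in}\ \,\Lambda_i\quad\text{for some}\ \,g\in A\cap h(r_1)N.
\end{equation}
For $i=k$, the element $r_1^{-1}gf(r_1)$ then takes the first pair to the second. For $i=0$, we take $g=h(r_1)$.

Let $i\ge1$ and let $g$ satisfy~\eqref{ind} for $i-1$. Write $p$, $s$, $t$, $V$, $H$ for $p_i$, $s_i$, $t_i$, $V_i$,~$H_i$. From now on, points are taken in $\Lambda_i$, and a bar denotes the group induced on this set. Put
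$$
M=LK_{i-1}\quad\text{and}\quad\Gamma=\alpha^M.
$$
Since $ug(u')^{-1}\in AK_{i-1}$, both $u$ and $u'$ lie in~$M$. Set $a=a_i(r_1)$, $b=b_i(r_1)$, $c=a_i(r_2)$, and $d=b_i(r_2)$. By Lemma~\ref{align}(1), we have the following equalities of permutations of $\Lambda_i$:
$$
u=s^cvs^{-a},\qquad u'=t^dv't^{-b},\qquad g=wg_1,
$$
where $v,v',g_1\in H\cap M$ and $w\in V$. The elements $g_1$ and $g_2=vg_1(v')^{-1}$ of $H$ fix the class of $\alpha$ in $\Lambda_{i-1}$. By Lemma~\ref{align}(2), they belong to $A$. In particular, $w\in V_\alpha$.\medskip

{\bf Claim:} the element $g$ satisfies~\eqref{ind} for $i$, provided that
\begin{equation}\label{three}
w=s^at^{-a}\ \text{on}\ \Gamma,\qquad
g_1^{-1}tg_1=t^{m_i(h(r_1))}\ \text{on}\ \Gamma,\qquad
m_i(g_2)=m_i(h(r_2)).
\end{equation}
Indeed, by~\eqref{ba} and Lemma~\ref{align}(3), these conditions give
$$
\alpha^{ug}=\alpha^{s^cvt^{-a}g_1}=\alpha^{s^cvg_1t^{-b}}
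=\alpha^{s^cg_2v't^{-b}}=\alpha^{s^dv't^{-b}}=\alpha^{u'}.
$$

{\bf Case 1:} $V_\alpha$ acts trivially on $\Gamma$. Then $|V^\Gamma|=p$, and the homomorphism $\chi$ of Section~\ref{smult} is defined. Both $w$ and $s^at^{-a}$ lie in $V_\alpha$, so the first condition in~\eqref{three} holds. By~\eqref{chi} and Lemma~\ref{frame}, $\chi$ is trivial on~$N$. Hence $\chi(g_1)=\chi(g)=\chi(h(r_1))$, which is the second condition. The third one follows from Theorem~\ref{agree}:
$$
\chi(g_2)=\chi(v)\chi(g_1)\chi(v')^{-1}=\chi(u)\chi(h(r_1))\chi(u')^{-1}=\chi(h(r_2)).
$$

In the other two cases, $V_\alpha$ acts nontrivially on~$\Gamma$. As $V$ is abelian, $V_\alpha$ then moves a point of the block $\alpha^L$. Since $V_\alpha\le\overline A\le\overline L$, this block contains a fiber and hence is $V$-invariant. Thus $\alpha^L=\Gamma$ and $\overline L=\overline M$. The group
$$
W=V\cap\overline N
$$
is the Sylow $p$-subgroup of $\overline N$. It is normal in $\overline M$ and contains $[V,\overline M]$.\medskip

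{\bf Case 2:} $W_\alpha$ acts nontrivially on $\Gamma$. The group $A$ normalizes $W_\alpha$. If $W_\alpha$ fixed $\alpha^u$, then $u$ would normalize it too. So would $L$, and $W_\alpha$ would be trivial on $\alpha^L=\Gamma$. Therefore $W_\alpha$ moves $\alpha^u$, and hence also $\alpha^{ug}$. It is thus transitive on the fiber of $\alpha^{ug}$, and this fiber contains $\alpha^{u'}$.

It remains to see that each element of $W_\alpha$ is induced by an element of $A\cap N$, for then we can multiply $g$ by such an element to obtain~\eqref{ind}. Put $N_1=N\cap AK_i$. This group is normalized by $A$, so $|N_1:A\cap N|=|AN_1:A|$ divides $|AK_i:A|$ and is prime to~$p$. Hence $A\cap N$ contains a Sylow $p$-subgroup of $N_1$. The latter maps onto the Sylow $p$-subgroup $W_\alpha$ of $\overline{N_1}=\overline N_\alpha$, as required.\medskip

{\bf Case 3:} $V_\alpha$ acts nontrivially on $\Gamma$, but $W_\alpha$ acts trivially. Then $W^\Gamma$ is semiregular of order at most~$p$. Since $\overline M/V$ has order prime to $p$,
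$$
V^\Gamma=Z\times[V,\overline M]^\Gamma,
$$
where $Z$ is the centralizer of $M^\Gamma$ in $V^\Gamma$. As $M^\Gamma$ is transitive, $Z$ is semiregular and $|Z|\le p$. But $|V^\Gamma|>p$. So $V^\Gamma=Z\times W^\Gamma$, and both factors act regularly on the fiber of~$\alpha$.

The group $A$ centralizes $Z$ and therefore fixes this fiber pointwise. Thus $m_i(A)=1$, and $A$ centralizes $W^\Gamma$ as well. This proves the second and third conditions in~\eqref{three}, and shows that $b=a$.

To verify the first condition, note that $M^\Gamma=Z\times W^\Gamma(H\cap M)^\Gamma$. Let $\tau:M\to Z$ be the resulting projection. It is trivial on $N$, because $W$ is the Sylow $p$-subgroup of~$\overline N$. The number $|R\cap L|=|L:A|$ is divisible by $|\Gamma|$ and hence by~$p$. So if $\grp s\trianglelefteq R$, then $s\in L$, whence $s\in N$ and $\tau(s)=1$. The same applies to~$t$. Thus the restriction of $\tau$ to $AK_{i-1}$ is $i$-admissible, and~\eqref{psi} yields
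$$
\tau(w)=\tau(g)=\tau(h(r_1))=\tau(s^at^{-a}).
$$
Consequently, $w^{-1}s^at^{-a}$ acts on $\Gamma$ as an element of the semiregular group $W^\Gamma$. It fixes $\alpha$, so it is trivial on $\Gamma$. The Claim completes the proof.
\end{proof}

\section{The proofs of Theorems~\ref{main} and~\ref{ci}}\label{sproof}

\begin{proof}[Proof of Theorem~\ref{main}]
Only the necessity needs a proof. Let $\theta$ be an isomorphism from $\cay(R,S)$ onto $\cay(R',S')$. Let $R$ act on $\Omega=R$ by right translations, and let $R'$ act on $\Omega$ by
$$
\omega^{r'}=\theta^{-1}(\theta(\omega)r').
$$
We obtain two regular groups of automorphisms of $\cay(R,S)$. Composing $\theta$ with an automorphism of this digraph replaces the second group by the corresponding conjugate. So we may assume that the pair $(R,R')$ is reduced and that Lemma~\ref{align} holds for $\alpha=1$. Composing $\theta$ with a right translation of $R'$ does not change the second permutation group, so we may also assume that $\theta(1)=1$. Then $\alpha^r=r$ and $\theta(\alpha^{r'})=r'$ for all $r\in R$ and $r'\in R'$.

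Let $f$ be the twisted multiplier constructed in Section~\ref{smult}. By Theorem~\ref{pairs}, the permutation $\alpha^r\mapsto\alpha^{f(r)}$ preserves every orbit of $\grp{R,R'}$ on pairs. Hence it is an automorphism of $\cay(R,S)$. Its composition with $\theta$ is $f$, which is therefore an isomorphism.
\end{proof}

Let $R$ be a group of square-free order and $F$ the product of its normal Sylow subgroups. Then $F$ is the largest cyclic normal subgroup of $R$. Being the Fitting subgroup, it is self-centralizing. The quotient $R/F$ is cyclic; denote its order by~$e$. Theorem~\ref{ci} follows from the two lemmas below.

\begin{lemma}
If $e\le3$, then $R$ is a CI-group.
\end{lemma}
\begin{proof}
Let $\cay(R,S)$ and $\cay(R,S')$ be isomorphic graphs. By Theorem~\ref{main}, there is a twisted multiplier $f$, with frames $(s_i)$ and $(t_i)$, such that
$$
r_2r_1^{-1}\in S\ \Leftrightarrow\ f(r_2)f(r_1)^{-1}\in S'.
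$$
If $e=1$, then $f\in\aut(R)$ and $f(S)=S'$. Let $e=p_j$, and put $s=s_j$ and $t=t_j$. All parameters of $f$ with second index other than $j$ are equal to~$1$. So $f$ restricts to an automorphism $\varphi$ of $F$, and $f(s^a)=t^a$ for all~$a$. Taking $(r_1,r_2)=(s^{-a},c)$ and $(c^{-1},s^a)$ with $c\in F$, we get
\begin{equation}\label{two}
cs^a\in S\ \Leftrightarrow\ \varphi(c)t^a\in S',\qquad
s^ac\in S\ \Leftrightarrow\ t^a\varphi(c)\in S'.
\end{equation}
If $s$ and $t$ act on $F$ in the same way, then $cs^a\mapsto\varphi(c)t^a$ is an automorphism of $R$ taking $S$ to~$S'$.

Otherwise $e=3$, and $s^{-1}cs=tct^{-1}=c^\eps$ for all $c\in F$, where $\eps^3\equiv1\pmod{|F|}$. Since $t^a\varphi(c)=\varphi(c^{\eps^a})t^a$ and $c^{\eps^a}s^a=s^ac^{\eps^{2a}}$, formulas~\eqref{two} show that the set $\{c\in F:\ s^ac\in S\}$ is invariant under raising to the power $\eps^{2a}$. Hence it is also invariant under raising to the power $\eps^a$. As $cs^a=s^ac^{\eps^a}$ and $S'$ is closed under inversion, we obtain
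$$
cs^a\in S\ \Leftrightarrow\ s^ac\in S\ \Leftrightarrow\ t^a\varphi(c)\in S'\ \Leftrightarrow\ \varphi(c)^{-1}t^{-a}\in S'.
$$
The map $cs^a\mapsto\varphi(c)^{-1}t^{-a}$ is an automorphism of $R$, because $s$ and $t^{-1}$ act on $F$ in the same way. It takes $S$ to~$S'$.
\end{proof}

\begin{lemma}
If $R$ is a CI-group, then $e\le3$.
\end{lemma}
\begin{proof}
Suppose that $e>3$, and put $m=|F|$. Identify $R$ with the set $\mZ_e\times\mZ_m$ with multiplication
$$
(a,c)(b,d)=(a+b,\eps^bc+d),
$$
where $\eps\in\mZ_m^\times$ has order~$e$. Since $\aut(F)$ is abelian and $F$ is self-centralizing, every automorphism of $R$ fixes each coset of~$F$. So it has the form
\begin{equation}\label{aut}
(a,c)\mapsto(a,\kappa c+d_a),\qquad\kappa\in\mZ_m^\times,\ d_a\in\mZ_m.
\end{equation}
The Cayley graphs of the sets $\{(\pm a,0)\}$ with $a\in\mZ_e^\times$ are disjoint unions of $e$-cycles, and hence are isomorphic. By~\eqref{aut}, this forces $\mZ_e^\times=\{\pm1\}$. Thus $e=6$.

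Put $O=\{0,1,\eps^2,\eps^4\}\subseteq\mZ_m$ and
$$
S=(\{1,2\}\times O)\,\cup\,(\{-1\}\times(-\eps O))\,\cup\,(\{-2\}\times(-O)).
$$
Then $S=S^{-1}$, and $S$ is invariant under $(a,c)\mapsto(a,\eps^2c)$. From the identity
$$
(a_2,c_2)(a_1,c_1)^{-1}=(a_2-a_1,\ \eps^{-a_1}(c_2-c_1))
$$
it follows that $\theta:(a,c)\mapsto(-a,c)$ is an isomorphism from $\cay(R,S)$ onto $\cay(R,\theta(S))$. Hence an automorphism~\eqref{aut} takes $S$ to $\theta(S)$. Comparing the cosets with $a=1$ and $a=2$, we see that both $-\eps O$ and $-O$ are translates of $\kappa O$.

Choose a prime $p$ dividing $m$ such that $\eps^3\equiv-1\pmod p$; note that $p\ge5$. Reduce the above sets modulo $p$, counting multiplicities. Then $-\eps O$ becomes $O$, so $O$ is a translate of~$-O$. If $\eps^2\equiv1\pmod p$, then these multisets are $\{0,1,1,1\}$ and $\{0,-1,-1,-1\}$, which are not translates of each other. Otherwise, both have sum~$0$, so the translation is trivial. Then $-1$ belongs to the subgroup of order $3$ generated by $\eps^2$ in $\mZ_p^\times$, a contradiction.
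\end{proof}

\end{document}
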